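\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\mathrm{Tr}\,}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}

\begin{document}
\title{Dynamical generation of flavor mixing and CP violation\\ beyond the mean field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that local four-fermion interactions can generate fermion masses, physical flavor mixing and spontaneous CP violation. The model is defined on a three-dimensional lattice and has exact $U(N)$ flavor symmetry, time-reversal invariance and no bare masses. It contains two visible multiplets, together with hidden fermions that come in $n$ colors. For three generations, any nondegenerate masses and any mixing matrix can be prescribed. At large but finite $n$, every pure ground-state phase reproduces them up to $O(n^{-1/2})$, the sign of the CP phase being chosen spontaneously. The mixing persists at each temperature below the mean-field critical one. We also control the visible propagators and show that the dynamics selects the mass vacuum rather than the flavor vacuum.
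\end{abstract}

\section{Introduction}

Quark mixing and neutrino oscillations both express the fact that two mass matrices cannot be diagonalized together. The Standard Model takes this misalignment as an input. Since masses can arise from a fermion condensate, as Nambu and Jona-Lasinio (NJL) showed \cite{NJL}, it is natural to ask whether mixing can have the same origin.

Blasone, Jizba, Lambiase and Mavromatos \cite{BJLM} studied this question for two generations, using the infinite-volume ``$V$-limit'' of Ref.~\cite{UTK} at mean-field order. They found two inequivalent candidates for the vacuum, the mass vacuum and a flavor vacuum of the kind introduced in Ref.~\cite{BV}. The gap equations were left unsolved. The flavor vacuum had the higher energy, and they suggested that higher orders or a thermal bath might still select it. One-loop gap equations were later derived in Ref.~\cite{BJS}. In Ref.~\cite{BJMS}, Ward identities gave a necessary condition for breaking flavor symmetry down to the total charge, without specifying an interaction that does so.

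It is hard to obtain a basis-independent mixing from a flavor-symmetric theory. Renormalizable potentials for two bifundamental Yukawa fields give vanishing or undetermined angles \cite{AGMR}. Fong and Nardi \cite{FN} obtained a realistic pattern by numerically minimizing a classical potential with further scalars and explicit CP violation. In technicolor, vacuum alignment can produce mixing and spontaneous CP violation \cite{ELP}, but there the four-fermion terms break flavor symmetry explicitly.

The rigorous results we know of concern simpler kinds of order. Chiral symmetry breaking has been proved in several lattice models \cite{SS,GK1}, most recently by Fabbri and Goller for two-dimensional Gross--Neveu models with many flavors \cite{FG}. Closest to our problem is the work of Goto and Koma \cite{GK2,GK3}. They proved flavor symmetry breaking in strongly coupled lattice NJL models, for $SU(2)$ in at least three space dimensions and for $SU(3)$ in at least five, and also parity breaking with two flavors. None of these works yields a mixing matrix.

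Here we construct a flavor-symmetric NJL model in three space dimensions and determine the masses and mixing in all its pure phases, with no mean-field assumption. As in extended technicolor \cite{ETC}, hidden condensates feed masses to the visible fermions. The new element of the model is a frustrated interaction that locks these condensates at definite relative angles. The proof uses reflection positivity and Gaussian domination \cite{FSS,DLS,Lieb}, and follows Biskup and Chayes \cite{BC} in using an infrared bound to justify mean-field theory. We derive that bound by a measurement argument, which applies to every pure phase and not only to limits of Gibbs states on a torus.

Section~\ref{s2} introduces the model, bounds its fluctuations and derives the gap equation. Section~\ref{s3} specifies the interaction, obtains the mixing (Theorem~\ref{t1}) and identifies the physical representation (Theorem~\ref{t2}). Section~\ref{s4} discusses the limits of these results.

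\section{Pure phases and dynamical mass generation}\label{s2}

\subsection{The model and its representations}

We use staggered fermions \cite{Suss} on $\Lambda=(\mathbb Z/L\mathbb Z)^3$, with $L\equiv2 \pmod 4$. Put $\eps(x)=(-1)^{x_1+x_2+x_3}$ and $\eta_j(x)=(-1)^{x_1+\dots+x_{j-1}}$. The massless Dirac Hamiltonian is
\begin{equation}
(h\varphi)(x)=-\frac12\sum_{j=1}^3\eta_j(x)\,[\varphi(x+e_j)+\varphi(x-e_j)] .
\end{equation}
Its three terms anticommute with each other and with $\eps$. For a Hermitian mass matrix $M$ we therefore have
\begin{equation}\label{hM}
h_M\equiv h+\eps M,\qquad h_M^2=h^2+M^2 ,
\end{equation}
where $h^2$ acts in momentum space as $\omega_k^2=\sum_j\cos^2k_j$.

Every field is a multiplet of $N$ generations. There are two visible fields $\psi_q$, $q=u,d$, and finitely many hidden species $\chi_{a,c}$, each with a color index $c=1,\dots,n$. The lattice versions of $\bar\chi\chi$ and $\bar\psi\psi$ are the $N\times N$ matrices of operators $s_a(x)$ and $b_q(x)$ defined by
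\begin{align}
\Tr[A\,s_a(x)]&=\frac{\eps(x)}n\sum_{c=1}^n\Big(\chi_{a,c}^\dagger(x)A\chi_{a,c}(x)-\tfrac12\Tr A\Big),\\
\Tr[A\,b_q(x)]&=\eps(x)\Big(\psi_q^\dagger(x)A\psi_q(x)-\tfrac12\Tr A\Big).
\end{align}
Expanding all the $s_a$ in an orthonormal basis of Hermitian matrices gives a vector $s=(s_\alpha)$ of self-adjoint operators, bounded uniformly in $n$. For a tuple $\sigma=(\sigma_a)$ of Hermitian matrices, $|\sigma|^2=\sum_a\Tr\sigma_a^2$. The Hamiltonian is
\begin{equation}\label{H}
H=H_0+n\sum_xQ(s(x))+\frac{n\kappa}2\sum_{\langle xy\rangle}|s(x)-s(y)|^2+\sum_{x,q}\Tr[M_q(s(x))\,b_q(x)] .
\end{equation}
Here $H_0$ is the second quantization of $h$ for all fields, $\kappa>0$, and $Q(s)=\sum Q_{\alpha\beta}s_\alpha s_\beta$ has real symmetric coefficients. The $M_q$ are real-linear maps into the Hermitian matrices. Each interaction is thus a product of two bilinears, on one site or on neighboring sites.

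We call a state $\rho$ on $\mathbb Z^3$ periodic if it is invariant under $(2\mathbb Z)^3$, the translations of the staggered unit cell. At temperature $T\ge0$, let $f(\rho)$ be its free energy per site. On the torus, let $\mathcal F(\varrho)=\Tr\varrho H-TS(\varrho)$, with $S$ the von Neumann entropy, and let $F_\Lambda=\min\mathcal F$. We use the following standard facts \cite{BR,AM}.
\begin{itemize}
\item One has $\min f=\lim F_\Lambda/|\Lambda|$. The minimizers form a nonempty compact convex set, whose extreme points we call \emph{pure phases}.
\item Pure phases are ergodic: spatial averages of even local observables converge in mean square to constants.
\item They are stationary. For $T>0$ they satisfy the KMS condition. For $T=0$ the Hamiltonian $H_\rho$ of their GNS representation is nonnegative and annihilates the cyclic vector $\Omega$.\footnote{This includes the fermionic sector. Suppose that $\rho(A^\dagger[H,A])<0$ for a local $A$ of either parity. Applying the operation with Kraus operators $\sqrt t\,A$ and $\sqrt{1-tA^\dagger A}$, for small $t$, on a sparse periodic array would then lower the energy density.}
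\end{itemize}
The pure phases are the representations that the dynamics actually selects. For a periodic state we define the condensate and its local fluctuation by
\begin{equation}
\sigma=\frac18\sum_{x\in\{0,1\}^3}\rho(s(x)),\qquad
\Delta(\rho)=\frac18\sum_{x\in\{0,1\}^3}\rho\big(|s(x)-\sigma|^2\big).
\end{equation}
Throughout, $C$ and the constants in $O(\cdot)$ may depend on $N$, $T$ and the couplings. They never depend on $n$, $L$ or the phase.

\subsection{Control of the $V$-limit}

At lowest order the $V$-limit replaces $s(x)$ by $\sigma$. We now bound the error $\Delta$ of this replacement.

\paragraph{Reflection positivity.}
For a real field $v=(v_\alpha(x))$, let $H(v)$ be (\ref{H}) with $s$ replaced by $s-v$ in the $\kappa$-term only. For $T>0$ put $Z(v)=\Tr e^{-H(v)/T}$. Cut the torus into equal halves $\Lambda_\mp$ by two parallel planes bisecting bonds, and let $r$ be the reflection exchanging the halves.

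Following Ref.~\cite{Lieb}, we first choose a gauge. The product of the hopping amplitudes $h_{xy}$ is negative around each plaquette and positive along each straight loop around the torus. Now keep the amplitudes in $\Lambda_-$, put $h_{rx,ry}=-h_{xy}$ in $\Lambda_+$, and put $-\frac12$ on the cut bonds. All these products keep their signs; for a loop crossing the cuts the sign is $(-1)^{L/2-1}=1$. The two choices therefore differ by site-dependent sign changes of the fields, which leave $s$ and $b_q$ unchanged.

Let $\mathsf c_x$ be real matrices representing the annihilation operators in $\Lambda_-$, with internal indices suppressed, and let $\Gamma$ be the fermion parity there. Each field component $\Psi$ can be represented as
\begin{equation}
\Psi(x)=\mathsf c_x\otimes1,\qquad\Psi(rx)=\Gamma\otimes\mathsf c_x^\dagger\Gamma\qquad(x\in\Lambda_-).
\end{equation}
Then $\Psi^\dagger(rx)\Psi(ry)=1\otimes\mathsf c_x\mathsf c_y^\dagger$. Since $\eps(rx)=-\eps(x)$, it follows that $s_\alpha(rx)=1\otimes\overline{s_\alpha(x)}$, where the bar is complex conjugation. The same holds for the components of $b_q$. Hence
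\begin{equation}
H(v)=H_-(v)\otimes1+1\otimes\overline{H_-(v\circ r)}-\frac12\sum B\otimes\overline B+\frac{n\kappa}2\sum\big(Y\otimes1-1\otimes\overline{Y'}\big)^2 .
\end{equation}
Here $H_-$ collects the terms inside $\Lambda_-$. The sums run over cut bonds $\langle x,rx\rangle$ and internal indices, with $B\in\{\mathsf c_x^\dagger\Gamma,\,\Gamma\mathsf c_x\}$, $Y=s_\alpha(x)-v_\alpha(x)$ and $Y'=s_\alpha(x)-v_\alpha(rx)$.

Apply the Trotter formula. Expand the exponentials of $B\otimes\overline B$ in powers, and write the exponential of each square as a Gaussian average of $e^{itY}\otimes\overline{e^{itY'}}$. Each approximant to $Z(v)$ becomes an integral of $\Theta(v)\overline{\Theta(v\circ r)}$ against a positive measure independent of $v$, where $\Theta$ is a trace over the half system. The Schwarz inequality gives
\begin{equation}\label{RP}
Z(v)^2\le Z(v_-)\,Z(v_+),
\end{equation}
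where $v_\mp$ is the $r$-symmetric field equal to $v$ on $\Lambda_\mp$.

The function $Z$ depends only on $\nabla v$ and vanishes as $\nabla v\to\infty$, so it has a maximum. Choose a maximizer with the fewest bonds on which $\nabla v\ne0$. If such a bond exists, cut through it. By (\ref{RP}) both $v_\mp$ are maximizers, and one of them has fewer such bonds, a contradiction. Thus $Z(v)\le Z(0)$.

For any density matrix $\varrho$, the Gibbs principle now gives $\Tr\varrho H(v)-TS(\varrho)\ge F_\Lambda$. Choosing $v(x)=\Tr\varrho s(x)$, we obtain
\begin{equation}\label{stiff}
\mathcal F(\varrho)-F_\Lambda\ \ge\ \frac{n\kappa}2\sum_{\langle xy\rangle}\big|\Tr\varrho s(x)-\Tr\varrho s(y)\big|^2 .
\end{equation}
By continuity this also holds at $T=0$.

\paragraph{Infrared bound in a pure phase.}
Let $\rho$ be a pure phase. Restrict it to a box of side $L$ and regard the result as a density matrix $\rho_\Lambda$ on the torus. Boundary terms are negligible at fixed $n$, so
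\begin{equation}\label{almost}
\mathcal F(\rho_\Lambda)-F_\Lambda=o(|\Lambda|).
\end{equation}
Inequality (\ref{stiff}) sees only mean values. We convert fluctuations into mean values by measuring them weakly.

Fix $\alpha$ and $\ell\ge1$. Let $\{v_j\}_{j\in\mathcal S}$ be a real orthonormal basis of eigenvectors of $-\nabla^2$ for the eigenvalues in $(\mathsf E,4\mathsf E]$, where $\mathsf E=12\cdot4^{-\ell}$. In three dimensions $|\mathcal S|/|\Lambda|$ tends to a positive limit not exceeding $C8^{-\ell}$. The operators $A_j=\sum_xv_j(x)s_\alpha(x)$ commute. We want to bound
\[
\zeta=|\mathcal S|^{-1}\sum_j\rho(A_j^2),
\]
which we may assume positive. For $y\in\mathbb R^{\mathcal S}$ put
\begin{equation}
K_y=(\pi\zeta)^{-|\mathcal S|/4}e^{-|y-A|^2/2\zeta},\qquad p(y)=\Tr\rho_\Lambda K_y^2,\qquad\varrho_y=\frac{K_y\rho_\Lambda K_y}{p(y)} .
\end{equation}
The outcome $y$ is the joint eigenvalue $\xi$ of the $A_j$ plus independent Gaussian noise of variance $\zeta/2$ per component. Write $\mathbb E$ for the average over outcomes. We need three estimates.

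(i) \emph{Mean values.} The number $\Tr\varrho_yA_j$ is the conditional mean of $\xi_j$ given $y$. It estimates $\xi_j$ at least as well in mean square as $y_j$ does. Hence
\begin{equation}
\mathbb E\sum_j(\Tr\varrho_yA_j)^2\ \ge\ \mathbb E|\xi|^2-\mathbb E|\xi-y|^2=|\mathcal S|\,\zeta/2 .
\end{equation}

(ii) \emph{Energy.} The commutator of two color-averaged bilinears is $1/n$ times another one. Each local term of $H$ carries at most one factor $n$, so its double commutator with $s_\alpha(x)$ and $s_\alpha(x')$ has norm at most $C/n$. Locality and $\sum_xv_j(x)^2=1$ then give $\|[A_j,[A_j,H]]\|\le C/n$. Gaussian integration shows that
\[
\int K_yHK_y\,dy=\exp\Big(-\frac1{4\zeta}\sum_j\mathrm{ad}_{A_j}^2\Big)H .
\]
This semigroup is an average of unitary conjugations, hence contractive. Therefore
\begin{equation}
\mathbb E\,\Tr\varrho_yH\ \le\ \Tr\rho_\Lambda H+C|\mathcal S|/(n\zeta).
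\end{equation}

(iii) \emph{Entropy.} Let $\Pi_\xi$ be the joint spectral projections of the $A_j$. For $p(\xi)=\Tr\rho_\Lambda\Pi_\xi>0$, put $\tau_\xi=\rho_\Lambda^{1/2}\Pi_\xi\rho_\Lambda^{1/2}/p(\xi)$. The state $\varrho_y$ has the same spectrum as
\[
\tilde\varrho_y=\rho_\Lambda^{1/2}K_y^2\rho_\Lambda^{1/2}/p(y)=\sum_\xi p(\xi|y)\tau_\xi ,
\]
and $\mathbb E\tilde\varrho_y=\rho_\Lambda=\sum_\xi p(\xi)\tau_\xi$. Monotonicity of relative entropy under the channel $\xi\mapsto\tau_\xi$ \cite{Lind} gives
\begin{equation}
S(\rho_\Lambda)-\mathbb ES(\varrho_y)=\mathbb ES(\tilde\varrho_y\|\rho_\Lambda)\ \le\ I(\xi:y)\ \le\ \tfrac12|\mathcal S|\log3 .
\end{equation}
Here $I$ is the classical mutual information. The last step is Shannon's bound for a Gaussian channel with signal-to-noise ratio $2$.

Now apply (\ref{stiff}) to $\varrho_y$. The sum over bonds is at least $\mathsf E\sum_j(\Tr\varrho_yA_j)^2$. Averaging over $y$ and using (\ref{almost}) and (i)--(iii), we find
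\begin{equation}
\frac{\kappa\mathsf E}4\,n\zeta\ \le\ o(1)+\frac C{n\zeta}+\frac T2\log3 .
\end{equation}
For large $L$, either $n\zeta\le1$ or the right side is bounded. In both cases $\zeta\le C/(n\mathsf E)$, with $C$ independent of $\ell$. Thus
\begin{equation}\label{shell}
\limsup_{L\to\infty}\ \frac1{|\Lambda|}\sum_{j\in\mathcal S}\rho(A_j^2)\ \le\ C\,2^{-\ell}/n .
\end{equation}

Finally, let $s^R(x)$ be the average of $s$ over a cube of even side $R$ with a corner at $x$. The map $s\mapsto s-s^R$ is a Fourier multiplier, bounded by $2$ and vanishing continuously at zero momentum. Use Parseval's identity, with (\ref{shell}) for $\ell\le\ell_0$ and the boundedness of $s$ for the remaining modes. Letting $L\to\infty$ and then $\ell_0\to\infty$ shows that the cell average of $\rho(|s(x)-s^R(x)|^2)$ is at most $C/n$, uniformly in $R$. By ergodicity $s^R(x)\to\sigma$ in mean square. We conclude that
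\begin{equation}\label{IR}
\Delta(\rho)\le C/n\qquad\mbox{in every pure phase.}
\end{equation}

\subsection{Gap equation}

We now take
\begin{equation}\label{Q}
Q(\sigma)=-g|\sigma|^2+\lambda\mathcal P(\sigma),\qquad g,\lambda>0 .
\end{equation}
Here $\mathcal P$ is a nonnegative quadratic form that vanishes at some tuple $X^*$ of Hermitian involutions, $(X_a^*)^2=1$.

By (\ref{hM}), a free field component of mass $\mu$ has free energy $-G(\mu)$ per site, where
\begin{equation}
G(\mu)=\int\!\frac{d^3k}{(2\pi)^3}\,T\log\Big(2\cosh\frac{E_k}{2T}\Big),\qquad E_k=\sqrt{\omega_k^2+\mu^2}.
\end{equation}
Integrals run over the Brillouin zone, and formulas at $T=0$ are understood as limits. Put $W(\mu)=\mu^2/4g-G(\mu)$. Then
\begin{equation}
\frac{dW}{d(\mu^2)}=\frac{1-g\,\mathcal I(\mu,T)}{4g},\qquad
\mathcal I(\mu,T)=\int\!\frac{d^3k}{(2\pi)^3}\,\frac{\tanh(E_k/2T)}{E_k}.
\end{equation}
Let $g>g_c\equiv1/\mathcal I(0,0)$, and define $T_c$ by $g\,\mathcal I(0,T_c)=1$. For $\mu>0$ the function $\mathcal I$ has a negative $\mu$-derivative, and it tends to zero at infinity. So for $T<T_c$ the gap equation
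\begin{equation}\label{gap}
g\,\mathcal I(\mu_T,T)=1
\end{equation}
has a unique positive solution, and $\pm\mu_T$ are the only minima of $W$, both nondegenerate. Consequently
\begin{equation}\label{growth}
W(\mu)-W(\mu_T)\ \ge\ C^{-1}(|\mu|-\mu_T)^2\qquad(|\mu|\le g).
\end{equation}

To connect (\ref{gap}) with the interacting theory, we compare $H$ with the free Hamiltonian
\[
H_{\mathcal M}=H_0+n\sum_{x,a}\Tr[\mathcal M_as_a(x)].
\]
Its equilibrium free energy per site is $-n\sum_a\Tr G(\mathcal M_a)+O(1)$. Given a pure phase $\rho$, apply the Gibbs principle for $H_{\mathcal M}$ to $\rho$, with $\mathcal M_a=-2g\sigma_a$. In (\ref{H}), the $\kappa$-term is nonnegative and the last term is $O(1)$ per site. The cell average of $\rho(Q(s))$ is at least $Q(\sigma)-g\Delta(\rho)$. With (\ref{IR}) this gives
\begin{align}
\frac{f(\rho)}n&\ \ge\ Q(\sigma)-\sum_a\Tr\big[\mathcal M_a\sigma_a+G(\mathcal M_a)\big]-\frac Cn\nonumber\\
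&\ =\ \sum_a\Tr W(2g\sigma_a)+\lambda\mathcal P(\sigma)-\frac Cn .\label{lower}
\end{align}

For an upper bound, take the quasi-free equilibrium state of $H_{\mathcal M}$ with $\mathcal M_a=-\mu_TX_a^*$. By (\ref{hM}) and (\ref{gap}), its condensate at every site is
\[
-\tfrac12\mathcal M_a\,\mathcal I(\mu_T,T)=zX_a^*,\qquad z\equiv\mu_T/2g .
\]
The colors are independent in this state, so all covariances of $s$ are $O(1/n)$. Since $\mathcal P(X^*)=0$, its free energy for $H$ is $n\sum_aNW(\mu_T)+O(1)$. This is an upper bound on $f(\rho)$.

Compare it with (\ref{lower}) and use (\ref{growth}), noting that the eigenvalues of $\sigma_a$ lie in $[-\frac12,\frac12]$. In every pure phase, the involutions $X_a=\mathrm{sign}\,\sigma_a$ (with $\mathrm{sign}\,0=1$) satisfy
\begin{equation}\label{near}
|\sigma-zX|^2+\mathcal P(\sigma)\ \le\ C/n .
\end{equation}
For $T>T_c$, the same argument with a massless trial state gives $|\sigma|^2\le C/n$.

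\section{$N$-flavor mixing}\label{s3}

The gap equation fixes the size of the condensates, and $\mathcal P$ must fix their relative orientation. Two hidden species are not enough. The only invariant quadratic term sensitive to their orientation is $\Tr\sigma_1\sigma_2$, which is stationary under relative rotations only when $[\sigma_1,\sigma_2]=0$. Three species can be frustrated, like spins on a triangle: for involutions, $X_1+X_2+X_3=0$ forces $\{X_1,X_2\}=-1$. We use linear relations of this kind to fix all the angles.

Choose $N\ge2$, masses $0<m^*_{q1}<\dots<m^*_{qN}$ for $q=u,d$, and a unitary matrix $V^*$. Let $P^*_{ui}$ project on the $i$-th coordinate vector and $P^*_{dj}$ on the $j$-th column of $V^*$, so that $\Tr P^*_{ui}P^*_{dj}=|V^*_{ij}|^2$. For $i=1,\dots,N-1$, take a spectral decomposition into orthogonal rank-one projectors,
\begin{equation}\label{r}
P^*_{ui}+\sum_{j=1}^Nj\,P^*_{dj}=\sum_{k=1}^Nr_{ik}P^*_{ik}.
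\end{equation}
Only the real numbers $r_{ik}$ and $m^*_{qk}$ will enter the Hamiltonian.

The hidden species are $a=0$ and $a=(b,k)$, with $b\in\{u,d,1,\dots,N-1\}$ and $k=1,\dots,N$. There are $N^2+N+1$ of them, or thirteen for three generations. Put $\pi_{bk}=\frac12(\sigma_0-\sigma_{bk})$ and define
\begin{align}
\mathcal P(\sigma)={}&\Big|\sigma_0-\frac{\Tr\sigma_0}N\Big|^2+\sum_{b,k}\Big(\Tr\pi_{bk}-\frac{\Tr\sigma_0}N\Big)^2+\sum_b\Big|\sum_k\pi_{bk}-\sigma_0\Big|^2\nonumber\\
&+\sum_{i=1}^{N-1}\Big|\pi_{ui}+\sum_jj\,\pi_{dj}-\sum_kr_{ik}\pi_{ik}\Big|^2,\label{P}\\
M_q(\sigma)={}&\frac{2g}{\mu_0}\sum_km^*_{qk}\,\pi_{qk},\label{M}
\end{align}
where $\mu_0$ solves (\ref{gap}) at $T=0$. The form $\mathcal P$ vanishes at $X_0^*=1$, $X^*_{bk}=1-2P^*_{bk}$, so (\ref{near}) applies.

All the indices in (\ref{P}) and (\ref{M}) label species. Generation indices occur in $H$ only in invariant contractions with real coefficients. The Hamiltonian therefore has three exact symmetries:
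\begin{itemize}
\item the $U(N)$ flavor rotations of all fields together;
\item the discrete chiral shift $x\to x+e_3$, which reverses $s$ and $b_q$ and so forbids bare masses;
\item the antiunitary time reversal $\mathcal T$ that fixes all field operators. It conjugates the mass matrices, and plays the role of CP on the lattice.
\end{itemize}

In a pure phase the visible mass matrices are $M_q=M_q(\sigma)$. Let $m_{q1}\le\dots\le m_{qN}$ be the moduli of their eigenvalues, and let $U_q$ diagonalize them in this order. The mixing matrix is $V=U_u^\dagger U_d$. It appears in the invariant charged current $\psi_u^\dagger\psi_d$, and flavor rotations do not change it.

We now solve (\ref{near}). Put $\delta=n^{-1/2}$ and take $n$ large. Since $\sqrt{\mathcal P}$ is a seminorm, $\mathcal P(X)=O(\delta^2)$. We use the four terms of (\ref{P}) in turn.

The first term places the involution $X_0$ within $O(\delta)$ of a multiple of the identity, so $X_0=\pm1$. An overall sign of $\sigma$ affects neither the $m_{qk}$ nor $V$, and we take $X_0=1$. Then the $P_{bk}=\frac12(1-X_{bk})$ are orthogonal projectors, and $\pi_{bk}=zP_{bk}+O(\delta)$.

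The second term gives $\Tr P_{bk}=1+O(\delta)$, so each $P_{bk}$ has rank one.

The third term gives $\sum_kP_{bk}=1+O(\delta)$. Let the columns of $Y_b$ be unit vectors in the ranges of $P_{b1},\dots,P_{bN}$. Then $Y_bY_b^\dagger=1+O(\delta)$, and the unitary matrix $(Y_bY_b^\dagger)^{-1/2}Y_b$ is within $O(\delta)$ of $Y_b$. After changes of order $\delta$, each family $(P_{bk})_k$ thus projects on an orthonormal basis.

The fourth term gives $P_{ui}+D=\sum_kr_{ik}P_{ik}+O(\delta)$, where $D=\sum_ll\,P_{dl}$. In the eigenbasis of $D$, the determinant formula for a rank-one perturbation reads
\begin{equation}
\det(j-D-P_{ui})=-\Tr(P_{ui}P_{dj})\prod_{l\ne j}(j-l).
\end{equation}
This is a classical relative of the eigenvector--eigenvalue identity surveyed in Ref.~\cite{DPTZ}. The left side equals $\prod_k(j-r_{ik})+O(\delta)$. By (\ref{r}), the starred projectors satisfy the same relations with no error. Hence
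\begin{equation}\label{angles}
\Tr P_{ui}P_{dj}=-\frac{\prod_k(j-r_{ik})}{\prod_{l\ne j}(j-l)}+O(\delta)=|V^*_{ij}|^2+O(\delta)\qquad(i<N).
\end{equation}
The row $i=N$ follows from $\sum_iP_{ui}=1$. Equation (\ref{angles}) gives the mixing in closed form in terms of the couplings. For two generations it says that $r_{11},r_{12}=2\mp\sin\theta$ produce the mixing angle $\theta$.

Finally, (\ref{M}) gives $M_q=(\mu_T/\mu_0)\sum_km^*_{qk}P_{qk}+O(\delta)$. The leading term has distinct positive eigenvalues, so the error moves its eigenvalues and spectral projectors by $O(\delta)$. This proves our main result.

\begin{theorem}\label{t1}
Let $H$ be given by (\ref{H}), (\ref{Q}), (\ref{P}) and (\ref{M}), with $\lambda,\kappa>0$, $g>g_c$ and $0\le T<T_c$. There are $C$ and $n_0$ such that, for all $n\ge n_0$, every pure phase satisfies
\begin{equation}\label{main}
\Big|m_{qk}-\frac{\mu_T}{\mu_0}\,m^*_{qk}\Big|\le\frac C{\sqrt n},\qquad
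\Big||V_{ij}|^2-|V^*_{ij}|^2\Big|\le\frac C{\sqrt n}
\end{equation}
for all $q,k,i,j$.
\end{theorem}

Three consequences follow for large $n$.

First, suppose $V^*$ has no zero entry. A flavor rotation preserving the phase commutes with both $M_u$ and $M_d$, and is therefore a multiple of the identity. So $U(N)$ breaks to the total charge $U(1)$, which is the residual symmetry proposed in Ref.~\cite{BJMS}.

Second, let $N=3$. The Jarlskog invariant $J=\mathrm{Im}(V_{11}V_{22}\overline V_{12}\overline V_{21})$ \cite{Jar} has modulus equal to twice the area of a unitarity triangle. Heron's formula gives
\begin{equation}
4J^2=2(w_1w_2+w_2w_3+w_3w_1)-w_1^2-w_2^2-w_3^2,\qquad w_i=|V_{i1}|^2|V_{i2}|^2 .
\end{equation}
If $J^*\ne0$, every pure phase therefore has $J=\pm J^*+O(n^{-1/2})$. The symmetry $\mathcal T$ maps pure phases to pure phases and reverses $J$, so both signs occur. No combination of $\mathcal T$ with a flavor rotation preserves any pure phase: CP is spontaneously violated.

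Third, these conclusions do not require the exact form (\ref{P}). Add to $Q$ any real quadratic form of small norm $\nu$. Then (\ref{IR}) still holds, and both bounds on $f/n$ change by $O(\nu)$. So (\ref{main}) holds with $1/n$ replaced by $1/n+\nu$.

\subsection{Propagation and the choice of the representation}

It remains to show that $M_q$ governs the interacting visible fields, and to identify their vacuum. Fix a pure phase $\rho$. Write $\psi=\psi_q$, $M=M_q(\sigma)$ and $\psi(\varphi)=\sum_x\varphi(x)^\dagger\psi(x)$. The exact field equation is
\begin{equation}\label{eom}
[\psi(\varphi),H]=\psi(h_M\varphi)+\mathcal R(\varphi),\qquad
\mathcal R(\varphi)=\sum_x\eps(x)\,\varphi(x)^\dagger M_q(s(x)-\sigma)\,\psi(x).
\end{equation}
Consider the seminorm $\|A\|_\rho^2=\rho(\{A^\dagger,A\})$, which is invariant under time evolution. The terms of $\mathcal R$ are odd and live on different sites, so they are orthogonal for this seminorm. Each is a sum of products of a bounded $\psi_i(x)$ and a component of $s(x)-\sigma$ that commutes with it. Hence (\ref{IR}) gives
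\begin{equation}\label{R}
\|\mathcal R(\varphi)\|_\rho\le C\sqrt{\Delta(\rho)}\,\|\varphi\|\le C\delta\,\|\varphi\| .
\end{equation}
Let $\psi_t$ be the Heisenberg field. By (\ref{eom}), the $t'$-derivative of $\psi_{t'}(e^{i(t-t')h_M}\varphi)$ is a time translate of $-i\mathcal R(e^{i(t-t')h_M}\varphi)$. Integrating and using the Schwarz inequality, we get
\begin{equation}\label{prop}
\Big|\rho\big(\{\psi_t(\varphi),\psi(\varphi')^\dagger\}\big)-\langle\varphi,e^{-ith_M}\varphi'\rangle\Big|\ \le\ \frac{C|t|}{\sqrt n}\,\|\varphi\|\,\|\varphi'\| .
\end{equation}
For $|t|\ll\sqrt n$, the visible fermions thus propagate and oscillate as free fields with mass matrix $M$.

Next define the one-particle density matrix $\gamma$ by $\langle\varphi,\gamma\varphi'\rangle=\rho(\psi(\varphi')^\dagger\psi(\varphi))$. Its value in the mass vacuum, or in the corresponding thermal state, is
\[
\gamma_M=\tfrac12-\tfrac12\tanh(h_M/2T).
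\]
For $T>0$, the KMS condition expresses $\gamma$ as the integral of the Fermi function against the spectral measure of the anticommutator. The identity
\[
\tanh\frac E{2T}=2T\int_0^\infty\frac{\sin Et}{\sinh\pi Tt}\,dt
\]
and (\ref{prop}) then give $\|\gamma-\gamma_M\|\le C\delta$.

For $T=0$, note that $h_M$ has no spectrum in $(-m_{q1},m_{q1})$. Let $\varphi$ lie in its positive spectral subspace. By (\ref{eom}),
\[
\frac d{dt}\,e^{-tH_\rho}\psi(e^{-th_M}\varphi)\Omega=e^{-tH_\rho}\mathcal R(e^{-th_M}\varphi)\Omega .
\]
Integrating over $t\ge0$ and using $H_\rho\ge0$ and (\ref{R}) yields $\|\psi(\varphi)\Omega\|\le C\delta\|\varphi\|/m_{q1}$. The adjoint equation gives the same bound for $\psi(\varphi)^\dagger\Omega$ when $\varphi$ is in the negative subspace. With respect to these two subspaces, the diagonal blocks of $\gamma-\gamma_M$ are therefore $O(\delta^2)$. The off-diagonal blocks are $O(\delta)$ by the Schwarz inequality.

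Now regard $\psi_u$ as the neutrinos, so that the flavor basis is the eigenbasis of $M_d$. The flavor vacuum of Ref.~\cite{BJLM} is a product of vacua, one for each flavor. Its density matrix is diagonal in flavor, and so is that of its thermal version. For $M=M_u$, on the other hand,
\[
\gamma_M+\eps\gamma_M\eps-1=-\eps M\,\frac{\tanh(\sqrt{h^2+M^2}/2T)}{\sqrt{h^2+M^2}} .
\]
At momenta with $\omega_k=1$, the factor multiplying $-\eps$ is $\vartheta(M)$, for an odd and strictly increasing function $\vartheta$. The part of $\vartheta(M)$ that is off-diagonal in flavor has squared Hilbert--Schmidt norm
\begin{equation}
\sum_j\Big[\sum_i|V_{ij}|^2\,\vartheta(m_{ui})^2-\Big(\sum_i|V_{ij}|^2\,\vartheta(m_{ui})\Big)^2\Big].
\end{equation}
This is a sum of variances. If some column of $V^*$ has two nonzero entries, (\ref{main}) bounds it below uniformly for large $n$. Taking the off-diagonal part at most doubles the operator norm, so $\gamma_M$ stays a fixed distance from all flavor-diagonal operators. We have proved the following.

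\begin{theorem}\label{t2}
Under the hypotheses of Theorem~\ref{t1}, and for $n$ large enough, both visible fields satisfy (\ref{prop}) and $\|\gamma-\gamma_M\|\le C/\sqrt n$ in every pure phase. If $V^*$ is not a permutation matrix up to phases, the density matrix of $\psi_u$ also satisfies $\|\gamma-\gamma'\|\ge C^{-1}$ for every flavor-diagonal $\gamma'$.
\end{theorem}

For this class of models, the theorem answers the question raised in Ref.~\cite{BJLM}. Neither corrections beyond the mean field nor a thermal bath turn the flavor vacuum into the equilibrium state.

\section{Conclusions and perspectives}\label{s4}

We have shown that a local four-fermion Hamiltonian with no preferred flavor direction can generate nondegenerate masses, a full mixing matrix and a CP phase. Attraction within each hidden species sets the size of the condensates, and frustration between species sets their angles. Up to errors of order $n^{-1/2}$, the mixing matrix and the mass ratios are independent of temperature below $T_c$, while the overall mass scale follows the gap equation.

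The result shows that any pattern can be generated; it does not predict the observed one, which is encoded in the flavor-singlet couplings $r_{ik}$ and $m^*_{qk}$. The theory is vector-like, has the usual staggered doubling, and is studied at a fixed lattice cutoff. We have considered only phases with the periodicity of the unit cell, and we have not estimated $n_0$. The masses are identified by (\ref{prop}) to accuracy $n^{-1/2}$, and not as exact poles. For $N\ge4$ only the moduli $|V_{ij}|$ are controlled.

Two questions seem worth pursuing. One is the smallest hidden sector that produces CP violation. The other is whether a permutation symmetry among the hidden species can fix the couplings $r_{ik}$, so that (\ref{angles}) becomes a prediction.

\end{document}
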